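\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{corollary*}{Corollary}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\d{\delta}
\def\om{\omega}
\def\lec{\preceq}
\def\gec{\succeq}
\def\ip#1{\langle #1\rangle}
\def\const{\mathrm{const}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[No partially rigid motions of three bodies]{The three-body problem has no partially rigid motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Moeckel's conjecture that a solution of the three-body problem with one constant mutual distance is a relative equilibrium. The result holds for all positive masses and in every dimension. For any number of bodies in the plane or in space, we show that if all but one of the bodies move rigidly, then all of them do. The rigid part may be held together by arbitrary central forces, so the theorems also answer the question about tidal friction which led to the conjecture. The proofs are based on complex collisions and use no computer algebra.
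\end{abstract}

\maketitle

\section{Introduction}
A motion of $n$ gravitating point masses in $\R^d$ is a {\em relative equilibrium} if none of the mutual distances changes. Such motions go back to Lagrange \cite{Lag}, and their general theory is due to Albouy and Chenciner \cite{AlbChen}. In \cite{Moe1}, Moeckel asked whether gravity can hold some distances fixed while others vary.

\begin{definition}
A set of bodies is a {\em rigid cluster} if the distances among its members are constant. A solution is {\em partially rigid} if some pair of bodies is a rigid cluster but the set of all the bodies is not.
\end{definition}

Moeckel showed that for $n=3,4$ there are no {\em hinged} solutions, in which exactly one distance varies. He conjectured that for three bodies there are no partially rigid solutions of any kind. The planar problem is taken up in the sequel \cite{Moe2}, to our knowledge for equal masses. Our main result is the full conjecture.

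\begin{theorem}\label{th_three}
For any positive masses and any dimension $d$, a solution of the three-body problem in $\R^d$ with one constant mutual distance is a relative equilibrium.
\end{theorem}

In the physical dimensions there is a version for every $n$.

\begin{theorem}\label{th_n}
Let $n\ge3$ and $d\le3$. For any positive masses, a solution of the $n$-body problem in $\R^d$ in which $n-1$ bodies form a rigid cluster is a relative equilibrium.
\end{theorem}

We call the remaining body the {\em satellite}. Both theorems fail if its mass is zero, as every orbit of the circular restricted problem shows. They say that an arbitrarily small positive mass destroys all of these motions except the rigid ones.

The conjecture came from a model of tidal friction in which two bodies are joined by a damped spring. Dissipation tends to freeze the length of the spring, and the question in \cite{Moe1} is whether the third body can still move relative to the other two. Our proofs never use the strength of the forces inside the cluster, so they cover this model too.

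\begin{corollary*}
Let $n=3$ or $d\le3$. Among $n-1$ of the bodies, join every pair by a massless spring with tension $\phi_{ij}(r_{ij})+\gamma_{ij}\dot r_{ij}$, where $\phi_{ij}$ is smooth and $\gamma_{ij}>0$. If the mutual distances stay in a compact subset of $(0,\infty)$ for $t\ge0$, then the solution approaches, in the center of mass frame, a compact set of rigid motions of all $n$ bodies.
\end{corollary*}

The passage from dissipation to locking by LaSalle's principle is standard; see Haus and Bambusi \cite{HB} for an elastic body. The difficulty lies in identifying the motions which dissipate nothing.

The problem resembles Saari's conjecture, where the constant quantity is the moment of inertia. Moeckel proved that conjecture for three bodies using computer algebra and Puiseux series \cite{Moe3,Moe4}. Recently Mitra and Cao \cite{MC} treated four equal masses in the plane by studying complex collisions on the algebraic closure of an orbit. We share that starting point, and we use sequences tending to complex collisions, as Albouy and Kaloshin did for central configurations \cite{AK}. Here positivity of the masses enters through a trace identity, and the argument closes with an explicit function which has no poles.

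Theorem~\ref{th_three} says that the celestial rigidity number of \cite{Moe1}, the number of constant distances needed to force a relative equilibrium, is $\rho(3,d)=1$. We do not determine $\rho(n,d)$ for $n\ge4$, and we do not know whether Theorem~\ref{th_n} holds for $n,d\ge4$.

\section{The Equations for a Cluster and a Satellite}
Let the satellite be body $0$ and let the cluster consist of bodies $1,\ldots,N$, where $N=n-1\ge2$. Let $M$ be the total mass and put
$$a_i=q_0-q_i,\quad e_{ij}=q_j-q_i,\quad x_i=|a_i|,\quad f_i=\tfrac12x_i^2,\quad P_i=x_i^{-3}.$$
The numbers $h_{ij}=\frac12|e_{ij}|^2$ are constant, and positive for $i\ne j$. With primes for time derivatives, the equations of motion are
\begin{equation}\label{eq_motion}
q_0''=-\sum_i m_iP_ia_i,\qquad q_i''=m_0P_ia_i+\sum_{j\ne i}m_j\kappa_{ij}e_{ij}.
\end{equation}
For gravity $\kappa_{ij}=|e_{ij}|^{-3}$, but we allow any real constants $\kappa_{ij}=\kappa_{ji}$. Both theorems follow from the next statement.

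\begin{proposition}\label{prop_main}
Suppose $N=2$ or $d\le3$. Along a collision-free solution of \eqref{eq_motion} with all $h_{ij}$ constant, all of the $x_i$ are constant.
\end{proposition}

The proof has three steps, one in each of the remaining sections.
\begin{enumerate}
\item If the $x_i$ are not all constant, they lie on an algebraic curve.
\item At a complex point of the curve where one $x_i$ vanishes, the others are finite and nonzero and have prescribed expansions.
\item As a result the functions $(1-h_{ij}/f_i)(1-h_{ij}/f_j)$ have no poles. They are therefore constant, and this is contradictory.
\end{enumerate}

Single out body $1$; any other member of the cluster would do as well. Write $a=a_1$, $x=x_1$, $f=f_1$, $P=P_1$, $e_j=e_{1j}$ and $\mu_i=m_0+m_i$, $\mu=\mu_1$. Then
$$a''=-\nu a+\sum_{k\ge2}\theta_ke_k,\qquad e_j''=-\beta_ja-m_0P_je_j+\sum_{k\ge2}c_{jk}e_k,$$
where the $c_{jk}$ are constants and
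$$\nu=m_0P+\sum_{k\ge1}m_kP_k,\qquad\theta_k=m_k(P_k-\kappa_{1k}),\qquad\beta_j=m_0(P-P_j).$$
As in the Lagrange reduction, we work with inner products:
\begin{gather*}
g_j=\ip{a,e_j}=f-f_j+h_{1j},\qquad\xi_j=\ip{a,e_j'},\qquad\eta_j=\ip{a',e_j}=g_j'-\xi_j,\\
\zeta_j=\ip{a',e_j'},\qquad w_j=\ip{e_j',e_j'},\qquad\Omega_{jk}=\ip{e_j',e_k}=-\Omega_{kj}.
\end{gather*}
If body $i$ is singled out instead, we write $g_{ij},\xi_{ij}$. Note that $\Omega=0$ when $N=2$. Differentiation, together with $w_j=-\ip{e_j,e_j''}$, gives
\begin{align}
w_j&=m_0(Pg_j+P_jg_{j1})+\const,\qquad w_j'=-2\beta_j\xi_j+2\sum c_{jk}\Omega_{jk},\label{eq_w}\\
(g_j'-2\xi_j)'&=-\nu g_j+\sum\theta_k\ip{e_j,e_k}+2\beta_jf+m_0P_jg_j-\sum c_{jk}g_k,\label{eq_g}\\
\xi_j'&=\zeta_j-2\beta_jf-m_0P_jg_j+\sum c_{jk}g_k,\label{eq_xi}\\
\zeta_j'&=-\nu\xi_j+\sum\theta_k\Omega_{jk}-\beta_jf'-m_0P_j\eta_j+\sum c_{jk}\eta_k,\label{eq_zeta}\\
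f'''&=-2\nu f'-2(\nu f)'+\sum\big(2\theta_k\eta_k+(\theta_kg_k)'\big),\label{eq_f}
\end{align}
with sums over $k\ge2$. The forces inside the cluster are central and do no work. So angular momentum is conserved, the kinetic energy equals $m_0\sum m_i/x_i+\const$, and the Lagrange--Jacobi identity reads
\begin{equation}\label{eq_LJ}
\sum m_if_i''=M\sum m_i/x_i+\const.
\end{equation}

Suppose the $f_i$ are bounded. Let $Q=\max(1,|P_2|,\ldots,|P_N|)$ and let $\Delta$ bound all the $f_i'$, $\xi_k$, $\Omega_{jk}$ and $P_k'/Q$, $k\ge2$. Using $2Pf=1/x$ and $Pf'=-(1/x)'$ we find
\begin{align}
(Pg_j)'+2P\xi_j&=O(Q\Delta),\label{eq_A}\\
(g_j'-2\xi_j)'&=-\mu Pg_j+m_0/x+O(Q),\label{eq_B}\\
g_j'''&=m_0(1/x)'+O(Q\Delta),\label{eq_C}\\
f'''&=\mu(1/x)'+O(Q\Delta).\label{eq_D}
\end{align}
These come from \eqref{eq_w}, \eqref{eq_g} and \eqref{eq_f}, except for \eqref{eq_C}. For that one, write $g_j'''=(g_j'-2\xi_j)''+2\xi_j''$ and use \eqref{eq_g}--\eqref{eq_zeta}. The terms $-\mu(Pg_j)'-2\mu P\xi_j$ which appear are absorbed by \eqref{eq_A}.

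We also need relations involving the distances alone. Let $m$ be the column vector of cluster masses. Then \eqref{eq_motion} can be written $a_i''=-\sum\cA_{ij}a_j$, where
$$\cA=\cM^{-1}\cS,\qquad\cM=\diag(m_i)-mm^T/M,\qquad\cS=m_0\diag(m_iP_i)+\cS_0,$$
and $\cS_0$ is constant and symmetric. Let $B_{ij}=\ip{a_i,a_j}=f_i+f_j-h_{ij}$.

\begin{lemma}\label{lemma_trace}
If $\Phi$ and $\Phi\cA$ are symmetric matrices, then
$$\tr(\Phi B''')+4\tr(\Phi\cA B')+2\tr(\Phi\cA'B)=0.$$
\end{lemma}
\begin{proof}
With $C_{ij}=\ip{a_i',a_j}$ we have $B'=C+C^T$ and
$$B'''=-2(\cA C^T+C\cA^T)-(\cA B+B\cA^T)'.$$
Multiply by $\Phi$ and take traces. The antisymmetric part of $C$ drops out.
\end{proof}

\begin{lemma}
Proposition~\ref{prop_main} holds if $N\ge3$ and the cluster is collinear.
\end{lemma}
\begin{proof}
Take three of the bodies, with coordinates $\sigma_i$ on the line, and choose $\lambda_i$ with $\sum\lambda_i=\sum\lambda_i\sigma_i=0$, $\sum\lambda_i\sigma_i^2=1$. Let $y$ be the coordinate of the satellite along the line and $r$ its distance from the line. The equation $\sum\lambda_iq_i''=0$ gives
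$$r\sum\lambda_iP_i=0,\qquad\sum\lambda_iP_i(y-\sigma_i)=\const.$$
If $r\equiv0$, then $\sum\pm\lambda_i(y-\sigma_i)^{-2}$ is constant, and so is $y$. Otherwise analyticity gives $\sum\lambda_iP_i\equiv0$, so $P_i=\alpha(t)+b\sigma_i$ with $b$ constant. Now $\sum\lambda_ix_i^2=1$ reads $\sum\lambda_i(\alpha+b\sigma_i)^{-2/3}=1$. The left side is analytic in $\alpha$ and tends to $0$ as $\alpha\to\infty$, so $\alpha$ is constant.
\end{proof}

From now on, when $N\ge3$ we assume that $d=3$ and that the cluster is not collinear. We then use a frame attached to the cluster, with origin at its center of mass and angular velocity $\om$. Body $i$ is at a fixed point $s_i$, the satellite is at $p$, and $a_i=p-s_i$. The inertial velocity and acceleration of an edge $e$ are $\om\times e$ and $Le=\om'\times e+\om\times(\om\times e)$. With $v=p'+\om\times p$,
\begin{equation}\label{eq_frame}
Le_{ij}=m_0(P_ja_j-P_ia_i)+\const,\qquad v'+\om\times v=-\frac{M}{M-m_0}\sum m_iP_ia_i.
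\end{equation}
In this frame $\xi_j=\ip{a,\om\times e_j}$, $g_j'=\ip{p',e_j}$ and $f_i'=\ip{p',a_i}$. Let $J$ be the inertia tensor of the cluster and $m_*=m_0(M-m_0)/M$. Twice the kinetic energy is $\ip{\om,J\om}+m_*\ip{v,v}$, and the angular momentum is $J\om+m_*p\times v$.

All of these quantities will be continued to complex values. The form $\ip{\,,}$ is extended bilinearly and $\|\cdot\|$ is the Hermitian norm. A vector $u$ is {\em isotropic} if $\ip{u,u}=0$. Orthogonal isotropic vectors in $\C^3$ are parallel. We write $u\lec v$ if $u/v$ is bounded, $u\prec v$ if $u/v\to0$, $u\asymp v$ if $u\lec v\lec u$, and $u\sim v$ if $u/v\to1$.

\begin{lemma}\label{lemma_frame}
\begin{enumerate}
\item[(i)] If $w(e)=\ip{\om\times e,\om\times e}=-\ip{e,Le}$ vanishes on a nondegenerate plane in $\C^3$, then $\om=0$. As $e$ runs over the edges of a nondegenerate triangle of the cluster,
$$\|\om\|^2\lec\max|w(e)|,\qquad\|\om\|^2+\|\om'\|\lec\max\|Le\|.$$
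\item[(ii)] If $\sum\lambda_i=0$ and $\sum\lambda_is_i=0$, then $\sum\lambda_iP_ia_i$ is constant.
\item[(iii)] If $x_1\to0$, then $P_1a_1$ is unbounded. If also $x_2\to0$ and $p$ is bounded, then so is every nontrivial constant combination of $P_1a_1$ and $P_2a_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In an orthonormal basis adapted to the plane, the hypothesis of (i) reads $\om_1^2+\om_3^2=\om_2^2+\om_3^2=\om_1\om_2=0$, so $\om=0$. The estimates follow by homogeneity. Part (ii) follows from \eqref{eq_frame}. For (iii), note that $\ip{P_1a_1,P_1a_1}=x_1^{-4}$. If $x_1=x_2=0$, then $a_1,a_2$ are isotropic with $\ip{a_1,a_2}=-h_{12}\ne0$, so they are independent.
\end{proof}

\section{The Distances Lie on a Curve}
\begin{proposition}\label{prop_curve}
If $N=2$, then $x_1,x_2$ are algebraically dependent. If $N\ge3$, the Zariski closure $\Sigma\subset\C^3$ of the path $p(t)$ has dimension at most one.
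\end{proposition}

Let $V$ be the complex Zariski closure of the orbit. The coordinates are the positions and velocities if $N=2$, or $p,v,\om$ if $N\ge3$, together with the $x_i^{\pm1}$. The equations of motion define a polynomial vector field tangent to the irreducible variety $V$. All the identities of the last section hold on $V$, with the same constants.

We will study sequences in $V$ along which $x\to0$ and the configuration approaches a chosen limit point, passing to subsequences as needed. An estimate which holds along every such sequence holds uniformly on the part of $V$ near the limit point. Suppose such estimates bound $\ell=x'/x$ and the rates of change of the configuration by a quantity $\d$. Follow the complex flow from each point of the sequence and rescale time by the initial value of $\d$. The rescaled solutions are holomorphic and bounded on a common disk, so a subsequence converges with all derivatives. We call the result a {\em rescaled limit}, with time $\tau$, and write $X$ for the limit of $x/x(0)$.

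\begin{lemma}\label{lemma_model}
Consider a limit point with $x=0$, all other $x_k$ finite and nonzero, and some $g_j\ne0$. It is impossible that $\ell,g_k',\xi_k,\Omega\lec|P|^{1/2}$, for all $k$, near this point.
\end{lemma}
\begin{proof}
Otherwise use the time $\tau=t/x(0)^{3/2}$. With $g=g_j$ and $\ell=X'/X$, equation \eqref{eq_A} gives $2\xi_j=3g\ell-g'$ in the limit, and \eqref{eq_B}--\eqref{eq_D} become
\begin{equation}\label{eq_model}
3(g\ell)'=2g''+\mu g/X^3,\qquad g'''=0,\qquad(X^2/2)'''=\mu(1/X)'.
\end{equation}
So $g$ is a nonzero polynomial, and the first equation shows that $X$ is not constant. The last equation integrates to the radial Kepler equation $(XX')^2=2EX^2+2\mu X+c$. Putting $d\tau=X\,d\sigma$ gives $X_{\sigma\sigma}=2EX+\mu$.

If $E=0$, then as $\sigma\to\infty$ we have $\ell\sim2/(3\tau)$ and $\mu/X^3\sim2/(9\tau^2)$. If $g$ has degree $k$, the first equation gives $2(k-1)=2k(k-1)+2/9$, which has no integer solution.

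If $E\ne0$, then $X$ is periodic in $\sigma$ with nonzero mean. Adding a period changes $\tau$ by a nonzero constant and leaves $X,\ell,\ell'$ unchanged. The first equation is polynomial in $\tau$, so its leading coefficient vanishes and $3\ell'=\mu/X^3$. But $\ell'=-2E/X^2-3\mu/X^3-2c/X^4$. This forces $X$ to be constant, a contradiction.
\end{proof}

\subsection*{Three bodies}
Let $N=2$, drop the subscript on $g,\xi,\eta,\zeta,w,e$, and suppose $x_1,x_2$ are independent. The projection of $V$ to the $(x_1,x_2)$-plane is dense, so we can choose a limit point with $x=0$, $x_2\ne0$ and $g\ne0$. Put $\d=\max(|g'|,|\xi|,|\zeta|^{1/2})$. By \eqref{eq_w} we have $w\lec P$ and $\ell\lec\d$. In view of Lemma~\ref{lemma_model}, it is enough to rule out sequences with $\d^2\succ P$.

In the basis $(a,e)$ the kinetic energy has a positive definite matrix $K$ with $K_{12}=-m_0m_2/M\ne0$. The energy equation gives
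\begin{equation}\label{eq_energy}
K_{11}\ip{a',a'}+2K_{12}\zeta\lec P\prec\d^2.
\end{equation}
Hence $f''=\ip{a',a'}+O(1/x)\lec\d^2$. Also $\xi',g''\lec\d^2$ by \eqref{eq_g} and \eqref{eq_xi}. Differentiating \eqref{eq_w} once more gives $P''\lec\d^2P$, so in fact $f''\lec x^2\d^2$. Therefore $\ip{a',a'}\prec\d^2$, and $\zeta\prec\d^2$ by \eqref{eq_energy}.

It follows that the Gram matrix of $a,e,a'/\d,e'/\d$ converges to a matrix of the form
$$\begin{bmatrix}*&Z\\Z^T&0\end{bmatrix},\qquad Z=\begin{bmatrix}0&\bar\xi\\\bar\eta&0\end{bmatrix}\ne0.$$
Let $\Lambda$ be the angular momentum bivector. Since $\Lambda\wedge\Lambda$ is a nonzero multiple of $a\wedge e\wedge a'\wedge e'$, the Gram determinant of these four vectors is constant. Thus $\det Z=0$, that is, $\bar\xi\bar\eta=0$. Since $\ip{\Lambda,\Lambda}$ is constant,
$$0=\tr(ZKZK)=(\tr ZK)^2=K_{12}^2(\bar\xi+\bar\eta)^2.$$
So $Z=0$. This contradiction proves Proposition~\ref{prop_curve} for $N=2$.

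\subsection*{Larger clusters}
Let $N\ge3$ and suppose $\dim\Sigma\ge2$. At most one $x_i$ is constant on $\Sigma$. Suppose $x_1$ is not. If $\Sigma$ is a surface, $x_1^2$ has a divisor of zeros on the normalization of its projective closure. So there is an irreducible curve $\Gamma$, all but finitely many of whose points are limits of sequences in $V$ with $x_1\to0$. The same is clearly true if $\Sigma=\C^3$. Three of the cones $x_i=0$ have only finitely many common points, so there are three possibilities.
\begin{enumerate}
\item[(a)] $\Gamma$ is not at infinity and no other $x_i$ vanishes identically on it.
\item[(b)] $\Gamma$ is the conic on which $x_1$ and exactly one other distance, say $x_2$, vanish.
\item[(c)] $\Gamma$ is the conic of isotropic directions at infinity.
\end{enumerate}
We always take a generic limit point on $\Gamma$. In case (c), $x_j^2\asymp\|p\|$ for $j\ge2$. So in every case $P_ja_j$ is bounded unless $x_j\to0$.

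First let $N\ge4$ and choose four bodies of the cluster. If they are coplanar, they satisfy an affine relation with at least three nonzero $\lambda_i$. Take body $1$ to be one of those three. Then parts (ii) and (iii) of Lemma~\ref{lemma_frame} contradict each other.

So suppose bodies $1,2,3,4$ form a tetrahedron. If $x_1$ is the only one of their distances tending to $0$, then the triangle $234$ bounds $\om$ and $\om'$. This bounds $P_1a_1$, which is impossible. There remains case (b). Let $n_i$ be the gradients of the barycentric coordinates. Dividing \eqref{eq_frame} by $\max(|P_1|,|P_2|)$ gives in the limit
$$-\ip{\bar\om\times e,\bar\om\times e}=m_0\sum_{i=1,2}\bar P_i\ip{n_i,e}\ip{a_i,e}\qquad(e\in\C^3).$$
The left side has the form $\ip{b,e}\ip{c,e}$ with $b,c$ isotropic, and it vanishes at $e=e_{34}$. So we may take $b=n_1+\vartheta n_2$, where $\vartheta$ is one of the two nonreal numbers making this vector isotropic. Restricting to $b^\perp$ shows that $\bar P_2a_2-\vartheta\bar P_1a_1$ is a multiple of $b$. It is nonzero and isotropic, so $\bar P_1\bar P_2=0$ and one of $a_1,a_2$ is parallel to $b$. This holds at only finitely many points of $\Gamma$.

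Now let $N=3$. We treat the three cases in turn.

\smallskip\noindent{\em Case} (a). Some $g_j$ is nonzero at the limit point, since $g_2=g_3=x=0$ implies $a=0$. Let $\d=\max(\|p'\|,|P|^{1/2})$. We have $\om,\xi_k,\Omega\lec|P|^{1/2}$. Then $\ell\lec\d$ by \eqref{eq_A}, and $p''\lec\d|P|^{1/2}$ by \eqref{eq_frame}.

Suppose $\d^2\succ P$ along a sequence. In the rescaled limit $p'$ is a nonzero constant vector, which is isotropic by the energy equation. By \eqref{eq_A} every $g_k/X^3$ is constant, and by \eqref{eq_D} $X^2$ is a polynomial. Since $g_j$ is affine in $\tau$, it follows that $X$ and the $g_k$ are constant. So $p'$ is normal to the triangle and cannot be isotropic. Hence $\d^2\lec P$, contrary to Lemma~\ref{lemma_model}.

\smallskip\noindent{\em Case} (b). Assume $|P_1|\ge|P_2|$ and define $\d$ as before. The function $y=f_3$ is not constant on $\Gamma$, so $g_{13}=h_{13}-y$ and $g_{23}=h_{23}-y$ are nonzero at the limit point. Equation \eqref{eq_w} for the pairs $13$ and $23$ gives $x_i'/x_i\lec\d$ for $i=1,2$. If $\d^2\succ P_1$, the limit of $p'/\d$ is a nonzero isotropic vector orthogonal to both $a_1$ and $a_2$, which is impossible. So $\d^2\asymp P_1$.

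Take a rescaled limit, keeping the same names for the rescaled quantities. Then $P_1\ne0$, $p$ lies on $\Gamma$, and $y''=0$ by \eqref{eq_LJ}. Put $h=h_{12}$ and $R=\xi_{12}=-\xi_{21}$. Equation \eqref{eq_f} for bodies $1,2$ and equation \eqref{eq_g} for the pair $12$ give
$$hP_2'=2RP_2,\qquad hP_1'=-2RP_1,\qquad2R'=h(\mu_1P_1-\mu_2P_2).$$
For the pair $13$, equation \eqref{eq_w} gives $2\xi_{13}=y'+2g_{13}R/h$. Substituting this in \eqref{eq_g}, with $\ip{e_{12},e_{13}}=h+g_{13}-g_{23}$, we get
\begin{equation}\label{eq_hinge}
-2y'R/h=P_2\Lambda_2,\qquad\Lambda_2=\mu_2g_{13}+m_2(g_{23}-h).
\end{equation}

If $P_2\not\equiv0$, the same computation gives $2y'R/h=P_1\Lambda_1$, where $\Lambda_1=\mu_1g_{23}+m_1(g_{13}-h)$. The $\Lambda_i$ are nonconstant affine functions of $y$, nonzero at a generic limit point. So $y'\ne0$, and
$$4R/h=\big(\log(P_2/P_1)\big)'=\big(\log(\Lambda_1/\Lambda_2)\big)'$$
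is a rational function of $\tau$ vanishing at infinity. Then $P_1$ and $P_2$ are also rational and vanish at infinity. But $P_1P_2$ is a nonzero constant.

If $P_2\equiv0$, then $R'\ne0$, and \eqref{eq_hinge} gives $y'=0$. So $p$ is constant, and
$$L(s_3-s_2)=0,\qquad L(s_1-s_2)=m_0P_1a_1,\qquad L(p-s_2)=-m_1P_1a_1.$$
Thus $L$ annihilates $s_3-s_2$ and $u=m_0(p-s_2)+m_1(s_1-s_2)$. Along $\Gamma$, $\ip{u,u}$ is constant while $\ip{u,s_3-s_2}$ is not, so these two vectors generically span a nondegenerate plane. Lemma~\ref{lemma_frame} gives $\om\equiv0$. Then $L=0$, contrary to $P_1a_1\ne0$.

\smallskip\noindent{\em Case} (c). Here $G=\|p\|\to\infty$ and $p/G\to\alpha$, a generic isotropic vector. Put $\d_0=(|P|G)^{1/2}$ and $\d=\max(\d_0,|\ell|)$. Then $\om\lec\d_0$, and \eqref{eq_w} gives
$$g_j'=3\ell g_j-2\xi_j+o(\d G).$$
Together with $\ip{p',a}=x^2\ell$, and the fact that $e_2,e_3,\alpha$ form a basis, this yields
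$$p'=3\ell a+2\,\om\times a+o(\d G),\qquad v=3(\ell a+\om\times a)+o(\d G).$$
Let $\bar\om,\bar\ell$ be the limits of $\om/\d,\ell/\d$. The energy equation gives $\ip{v,v}\lec\d^2$. So $\bar\om\times\alpha$ is isotropic, and therefore equal to $\sigma\alpha$ for some $\sigma$. In particular $p\times v\prec\d G^2$.

We have $\ip{p,p}\lec G$, and the square of the angular momentum,
$$\ip{J\om,J\om}+2m_*\ip{J\om,p\times v}+m_*^2\big(\ip{p,p}\ip{v,v}-\ip{p,v}^2\big),$$
is constant. Hence $\ip{p,v}\prec\d G$. As $\ip{p,v}=f'+\ip{p',s_1}$ and $\ip{\alpha,s_1}\ne0$, we conclude that
$$3\bar\ell+2\sigma=0,\qquad p'\prec\d G.$$
If $\d\succ\d_0$, then $\sigma=0$ and $|\bar\ell|=1$, which is impossible. So $\d\asymp\d_0$.

In the rescaled limit, $p/G(0)$ is the constant $\alpha$ and $\xi_j=-\sigma\ip{\alpha,e_j}$. The right side of \eqref{eq_g} is $O(PG)\prec\d^2G$, so $\sigma$ and $\bar\ell=X'/X$ are constant. Equation \eqref{eq_f} gives $f'''\lec\d/x+\d G\prec\d^3x^2$, so $X^2$ is a polynomial. Therefore $\bar\ell=\sigma=0$ and $\bar\om$ is a multiple of $\alpha$. Since $w(e_{23})$ is bounded and $\ip{\alpha,e_{23}}\ne0$, we get $\bar\om=0$. This contradicts $w_2\asymp PG$ and completes the proof of Proposition~\ref{prop_curve}.

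\section{Only One Distance Can Vanish at a Time}
Assume from now on that some $x_i$ is not constant. Let $\cC$ be the compact Riemann surface of the field $\C(x_1,x_2)$ if $N=2$, or of $\C(p,\om,x_1,\ldots,x_N)$ if $N\ge3$. These fields have transcendence degree one by Proposition~\ref{prop_curve}, since Lemma~\ref{lemma_frame}(i) makes $\om$ algebraic over the other generators.

At a point of $\cC$ with local parameter $z$, the $x_i$ are Laurent series. Their time derivatives may involve logarithms, so we use the field
$$\F=\C((\lambda^{-1}))((z)),\qquad\lambda=\sqrt{\log z}.$$

\begin{lemma}
At any point of $\cC$, after replacing $z$ by $z^2$, all the scalars in \eqref{eq_w}--\eqref{eq_LJ} have expansions in $\F$. The time derivative is $u'=\d\,z\,du/dz$ for some nonzero $\d\in\F$.
\end{lemma}
\begin{proof}
Let $N=2$. The function $s=m_1f_1+m_2f_2$ is not constant. Otherwise \eqref{eq_LJ} would confine $(x_1,x_2)$ to the intersection of an ellipse and a hyperbola. By \eqref{eq_LJ}, $(s')^2=2\int s''\,ds$ is an abelian integral on $\cC$. Continued to the given point, it is a Laurent series plus a multiple of $\log z$, so $s'\in\F$ and $\d=s'/(z\,ds/dz)$. Next, $\beta_2\not\equiv0$, for otherwise \eqref{eq_w} makes $P_1=P_2$ constant. So \eqref{eq_w} and \eqref{eq_xi} express $\xi_2,\zeta_2$ in terms of the distances and their derivatives.

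Let $N\ge3$. By \eqref{eq_frame}, $\om'$ is meromorphic on $\cC$. If $\om$ is not constant, the chain rule shows that the same is true of all time derivatives. Suppose $\om$ is constant, so that every $(P-P_j)a+P_je_j$ is constant. Go to a zero of one of the distances, and label the bodies so that $P$ is the largest of the $P_i$ and $123$ is a nondegenerate triangle. If $P_2\asymp P_3\asymp P$, then $e_2$ and $e_3$ are both multiples of $a$ up to $o(1)$, which is absurd. If $P_j\prec P$, then $a\to0$. So $P_j$ is bounded, and hence so is $Pa$, contrary to Lemma~\ref{lemma_frame}(iii).
\end{proof}

Elements of $\F$ are compared by their leading monomials $z^k\lambda^l$ as $z\to0$, and we write $\ord u=k$. The following rules are immediate and will be used without comment.
\begin{itemize}
\item Always $u'\lec\d u$. If $u\lec1$, then $u'\prec\d$. If $\ord u=k\ne0$, then $u'\sim k\d u$.
\item If $\ord v<0$, then $u'\lec\d v$ implies $u\lec v$, and $u'\prec\d v$ implies $u\prec v$.
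\item If $\ord v>0$, then $u'\lec\d v$ implies $u=\const+O(v)$.
\end{itemize}

\begin{proposition}\label{prop_local}
At a point of $\cC$ where some distance vanishes, only one does. If it is $x=x_1$, then for all $j\ge2$
$$g_j\lec f,\qquad f'\lec1,\qquad f''\sim\mu/x,\qquad g_j''\sim m_0/x.$$
In particular $f_j\to h_{1j}$.
\end{proposition}

The proof occupies the rest of the section. Label the bodies so that $P=P_1$ is the largest of the $P_i$, and put
$$T=\{i:P_i\asymp P\},\qquad G=\max(1,|f_1|,\ldots,|f_N|).$$
By \eqref{eq_w} and Lemma~\ref{lemma_frame}(i), $\Omega^2\lec PG$. Call the point {\em slow}, {\em critical} or {\em fast} according as $\d^2\prec P$, $\d^2\asymp P$ or $\d^2\succ P$. At a critical point put $\tau=-2P/P'$. Then $\tau\asymp1/\d\asymp P^{-1/2}$ and $\tau'\sim1$, so leading terms can be differentiated as if they were powers of the time $\tau$.

\subsection*{Step 1. All of the distances are finite}
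Suppose $G\succ1$. We can choose body $1$ in $T$ so that $\nu\asymp P$. Indeed, if this failed for every choice, the $P_i$, $i\in T$, would be asymptotically equal, giving $\nu\sim(m_0+\sum_Tm_k)P$ after all.

Choose $j$ with $f_j\asymp G$ and write $g=g_j$, $\xi=\xi_j$. Then $g\asymp G$ and $P_j\prec1$. Equations \eqref{eq_w} and \eqref{eq_g} give
$$g'-2\xi=\Big(\frac{P'}P+\frac{2g'}g\Big)g+o(\d G)+O(\Omega/P),\qquad(g'-2\xi)'\sim-\nu g.$$
Both $P$ and $g$ have negative order, so the first term on the right is $\asymp\d G$. At a slow point $(g'-2\xi)'\prec PG$, and at a fast point $(g'-2\xi)'\asymp\d^2G\succ PG$. So the point is critical.

Write $g'\sim-\gamma g/\tau$ with $\gamma>0$. Then
$$\xi\sim\frac{(\gamma+2)g}{2\tau},\qquad g'-2\xi\sim-\frac{2(\gamma+1)g}{\tau},\qquad\nu\sim-\frac{2(\gamma+1)^2}{\tau^2}.$$
On the other hand, \eqref{eq_g} shows that all $\xi_k,\eta_k\lec\d G$. So \eqref{eq_xi} and \eqref{eq_zeta} give $\xi''\sim-\nu\xi$, that is, $\nu\sim-(\gamma+1)(\gamma+2)/\tau^2$. The two expressions for $\nu$ agree only if $\gamma=0$. Thus $G\asymp1$ and $\Omega^2\lec P$.

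\subsection*{Step 2. $T=\{1\}$}
Suppose the point is fast. Then \eqref{eq_g} gives $\xi_j,\eta_j\prec\d$, and \eqref{eq_w} gives $w_j\prec P$. This means that
\begin{equation}\label{eq_fast}
P_j\sim-P\quad(j\in T,\ j\ne1),\qquad g_j\to0\quad(j\notin T).
\end{equation}
The first relation holds for each pair in $T$, so $|T|\le2$. If $T=\{1,2\}$, then \eqref{eq_f} for these two bodies gives
$$f_1''\sim m_2h_{12}P_2,\qquad f_2''\sim m_1h_{12}P_1,$$
so $f_1''/f_2''\to-m_2/m_1$. Also $P\lec\d^2f$, so $(f')^2\asymp\d^2f^2\gec1/x$. Since $f$ and $f'$ both have nonzero order, $f_1''/f_2''$ and $f_1/f_2$ have the same limit. But $(f_1/f_2)^3=(P_2/P_1)^2\to1$, a contradiction.

Now suppose the point is slow or critical. Let $\bar\cA$ and $\bar B$ be the limits of $\cA/P$ and $B$. Then $\cA'/P'\to\bar\cA$, $B'\prec\d$ and $B'''\prec\d P$. Lemma~\ref{lemma_trace} with $\Phi=\cM(\cA/P)^{k-1}$ gives
$$\tr(\cM\bar\cA^k\bar B)=0\qquad(k\ge1).$$
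We have $\cM^{-1}=\diag(1/m_i)+\mathbf1\mathbf1^T/m_0$. Its $T\times T$ block is the inverse of
$$\cM_T=\diag(m_i)_{i\in T}-m_Tm_T^T/M_T,\qquad M_T=m_0+\sum_Tm_i.$$
The limit of $\cS/P$ is diagonal, with an invertible $T\times T$ block $D$ and zeros elsewhere. So with $Y=\cM_T^{-1}D$, the equations above read $\tr(\cM_TY^k\bar B_T)=0$. Since $Y$ is invertible, the Cayley--Hamilton theorem extends them to $k=0$. But $\bar B_{ij}=-h_{ij}$ on $T$, so
$$0=\tr(\cM_T\bar B_T)=\frac1{M_T}\sum_{i,j\in T}m_im_jh_{ij}.$$
The masses are positive, and therefore $|T|=1$.

\subsection*{Step 3. Every $g_j$ tends to zero}
We now have $Q\prec P$ and $\beta_k\asymp P$, so \eqref{eq_w} gives $\xi_k\lec\d+\Omega/P$. Suppose some $g_j$ has a nonzero limit. The point is not fast, by \eqref{eq_fast}. It is not slow, since the left side of \eqref{eq_B} would be $\prec P$. So it is critical and $\Delta\lec\d$.

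Equation \eqref{eq_A} gives $\xi_k=g_k/\tau+o(\d)$ for all $k$, and then \eqref{eq_B} gives $\mu P\sim-2/\tau^2$. Since $f'=4f/(3\tau)$ and $1/x=2Pf$,
$$f'''\sim-\frac{8f}{27\tau^3},\qquad\mu(1/x)'\sim\frac{8f}{3\tau^3}.$$
Hence
\begin{equation}\label{eq_defect}
f'''-\mu(1/x)'\asymp\d/x.
\end{equation}
If $Q\asymp1$, this contradicts \eqref{eq_D}. So $Q\succ1$. Let $T'=\{k:P_k\asymp Q\}$.

This cannot happen when $N\ge4$. If bodies $2,\ldots,N$ contain a nondegenerate triangle, Lemma~\ref{lemma_frame}(i) gives $L\lec Q$. Then $Pa\lec Q$ and $a\to0$, contrary to the choice of $g_j$. If they are collinear, take three of them, including one from $T'$. Their distances to the satellite cannot all tend to $0$, so parts (ii) and (iii) of Lemma~\ref{lemma_frame} give a contradiction.

For $k\in T'$ write $f_k'\sim\kappa f_k/\tau$. Here $0<\kappa<4/3$, and $\kappa$ is independent of $k$. We claim that $Q\succ1/x$. If $\kappa=1$, this follows from $Q\asymp\tau^{-3/2}$ and $1/x\asymp\tau^{-2/3}$. If $\kappa\ne1$, then $f_k'''\asymp\d^3f_k\succ\d/x$, whereas \eqref{eq_C} and \eqref{eq_D} give $f_k'''\lec\d/x+\d Q$. This proves the claim.

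For $k\in T'$ we have $g_k\to h_{1k}$ and $\eta_k\sim-h_{1k}/\tau$. So \eqref{eq_f} gives
$$f'''-\mu(1/x)'=-\frac{4+3\kappa}{2\tau}\sum_{k\in T'}m_kh_{1k}P_k+o(\d Q).$$
By \eqref{eq_defect} and the claim, the sum is $\prec Q$. It must have at least two terms. Hence $N=3$, $T'=\{2,3\}$, and $P_2/P_3$ has a nonzero real limit.

If $\kappa\ne1$, then $f_k''\succ1/x$, and \eqref{eq_LJ} gives $f_2/f_3\to-m_3/m_2$. This is impossible because $(f_2/f_3)^3=(P_3/P_2)^2$ has a positive limit.

If $\kappa=1$, apply Lemma~\ref{lemma_trace} with $\Phi=\cM\cA^{-1}$. All three $P_i$ are large, so $\Phi\lec1/Q$ and
$$\cA^{-1}\cA'=\cS^{-1}\cS'=\diag(P_i'/P_i)+o(\d).$$
Moreover $B'\prec\d$ and $B'''/Q\lec\d^2/Q\prec\d$. The lemma becomes
$$\sum_i\frac{P_i'}{P_i}\,\frac{m_i}M\sum_km_kh_{ik}\prec\d.$$
But each $P_i'/P_i$ is asymptotic to a negative multiple of $\d$. This contradiction shows that $g_j\to0$ for all $j$.

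\subsection*{Step 4. The expansions}
Now $f_j\to h_{1j}$ for $j\ge2$, and $Q\asymp1$. With $\hat g=\max|g_k|$, equation \eqref{eq_w} gives
\begin{equation}\label{eq_xibound}
\xi_k\lec\d\hat g+(\d+\Omega)/P.
\end{equation}
If the point were slow, the left side of \eqref{eq_B} would be $\prec P\hat g+1$, forcing $\hat g\lec f$. Then $\sum m_if_i=\const+O(f)$, and \eqref{eq_LJ} would give $1/x\lec\d^2f\prec1/x$.

So $\d^2\gec P$ and $\Delta\lec\d$. Integrating \eqref{eq_C} and \eqref{eq_D} gives $g_j''\sim m_0/x$ and $f''\sim\mu/x$. Since $1/(x\d)$ has positive order, a second integration gives constants $c_0,c_j$ with
$$\d f\asymp f'=c_0+O\big(1/(x\d)\big),\qquad\d g_j\asymp g_j'=c_j+O\big(1/(x\d)\big).$$
If $c_0\ne0$, then $g_j\lec1/\d\asymp f$, as required.

If $c_0=0$, then $\d f\lec1/(x\d)$, so the point is critical. Suppose some $c_j\ne0$. Then $\hat g\asymp g_j\asymp1/\d$, and $g_j'-2\xi_j$ is bounded by \eqref{eq_xibound}. The left side of \eqref{eq_B} is then $\prec\d$, while the right side is $\asymp Pg_j\asymp\d$. So all $c_j$ vanish and $g_j\lec1/(x\d^2)\asymp f$. This proves Proposition~\ref{prop_local}.

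\section{The Satellite is Locked}
For each pair $i\ne j$ in the cluster, consider the meromorphic function
$$H_{ij}=\Big(1-\frac{h_{ij}}{f_i}\Big)\Big(1-\frac{h_{ij}}{f_j}\Big)$$
on $\cC$. It can have poles only where $x_i$ or $x_j$ vanishes. At a zero of $x_i$, Proposition~\ref{prop_local} shows that $f_j\asymp1$ and $f_j-h_{ij}=f_i-g_{ij}\lec f_i$. So there is no pole there, nor, by symmetry, at a zero of $x_j$. Since $\cC$ is compact, $H_{ij}$ is constant.

Suppose $x=x_1$ is not constant. Writing $h=h_{1j}$ and $H=H_{1j}$, we have
\begin{equation}\label{eq_mobius}
f_j=\frac{h(h-f)}{h-(1-H)f}.
\end{equation}
Thus $g_j=(1+H)f+\cdots$ is a power series in $f$. Go to a zero of $x$. There $f'$ and $ff''$ are bounded, so $g_j''=(1+H)f''+O(1)$. Proposition~\ref{prop_local} gives $1+H=m_0/\mu$, or
$$H_{1j}=-\frac{m_1}{m_0+m_1}<0.$$
In particular $f_j$ is not constant. So none of the distances is constant, and every $H_{ij}$ is negative.

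Let $N\ge3$. Label three bodies so that $h_{12}\ge h_{13},h_{23}$. Evaluating $H_{12}$ at a zero of $x_3$ gives
$$H_{12}=\Big(1-\frac{h_{12}}{h_{13}}\Big)\Big(1-\frac{h_{12}}{h_{23}}\Big)\ge0,$$
a contradiction.

Let $N=2$. By \eqref{eq_mobius}, $f_2$ has a pole wherever $x=\pm x_*$, with $x_*^2=2h/(1-H)$. Both values are taken on $\cC$. At such a point $s=m_1f_1+m_2f_2$ has negative order, while $s''\lec1$ by \eqref{eq_LJ}. This implies $\d\prec1$. Indeed, if $\ord s'<0$ then $\d^2s\asymp s''\lec1$, and otherwise $\d\asymp s'/s$ has positive order.

At the same point $P_2\to0$, $\beta_2\asymp1$ and $g_2\to\infty$. So \eqref{eq_w} gives $\xi_2\lec\d g_2$, and the left side of \eqref{eq_g} is $\prec g_2$. The right side is $-(\mu P+c_{22})g_2+o(g_2)$. Hence $\mu P=-c_{22}$ both when $P=x_*^{-3}$ and when $P=-x_*^{-3}$, which is absurd.

So all of the $x_i$ are constant. This proves Proposition~\ref{prop_main}, and with it Theorems~\ref{th_three} and \ref{th_n}.

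\begin{proof}[Proof of the Corollary]
The total energy, including that of the springs, has derivative $-\sum\gamma_{ij}\dot r_{ij}^2\le0$. So the velocities are bounded in the center of mass frame, and the solution approaches a compact, invariant, collision-free limit set on which the energy is constant. Along any solution in this set the lengths of the springs are constant. Such a solution satisfies \eqref{eq_motion} with
$$\kappa_{ij}=r_{ij}^{-3}+\frac{\phi_{ij}(r_{ij})}{m_im_jr_{ij}},$$
and Proposition~\ref{prop_main} shows that it is a rigid motion of all $n$ bodies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AlbChen} A. Albouy and A. Chenciner, {\em Le probl\`eme des $n$ corps et les distances mutuelles}, Invent. Math. {\bf131} (1998), 151--184.
\bibitem{AK} A. Albouy and V. Kaloshin, {\em Finiteness of central configurations of five bodies in the plane}, Ann. of Math. {\bf176} (2012), 535--588.
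\bibitem{HB} E. Haus and D. Bambusi, {\em Asymptotic behavior of an elastic satellite with internal friction}, arXiv:1212.0816.
\bibitem{Lag} J.-L. Lagrange, {\em Essai sur le probl\`eme des trois corps} (1772), {\OE}uvres, vol.~6.
\bibitem{MC} A. Mitra and P. M. Cao, {\em Saari's conjecture for four equal masses in the plane}, arXiv:2612.01111.
\bibitem{Moe1} R. Moeckel, {\em Partially rigid motions in the $n$-body problem}, arXiv:2407.17812.
\bibitem{Moe2} R. Moeckel, {\em Partially rigid motions in the planar three-body problem}, preprint.
\bibitem{Moe3} R. Moeckel, {\em A computer-assisted proof of Saari's conjecture for the planar three-body problem}, Trans. Amer. Math. Soc. {\bf357} (2005), 3105--3117.
\bibitem{Moe4} R. Moeckel, {\em A proof of Saari's conjecture for the three-body problem in $\R^d$}, Discrete Contin. Dyn. Syst. Ser. S {\bf1} (2008), 631--646.
\end{thebibliography}

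\end{document}
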